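\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[centertableaux,smalltableaux]{ytableau}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{\emph{\color{darkred}#1}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\PHM}{P_{\mathrm{HM}}}
\newcommand{\QHM}{Q_{\mathrm{HM}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}

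\title{\bf Crystal Operators on Primed Tableaux\\ via Signed Ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hawkes, Paramonov and Schilling defined explicit lowering operators on primed tableaux and proved that Haiman's
mixed insertion intertwines them with the type $A$ crystal operators on words. Their Schur expansion of the type $C$
Stanley symmetric functions rests on this theorem. We give a short, self-contained proof of it. The bracketing rule
is controlled by two inequalities, and the different forms of the operator are treated together by attaching a sign to
each ribbon.
\end{abstract}

\section{Introduction}

Stanley symmetric functions of type $C$ go back to the work of Billey and Haiman~\cite{BH} and of Fomin and
Kirillov~\cite{FK} on Schubert polynomials. They are nonnegative combinations of $P$-Schur functions~\cite{BH,Lam},
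which are in turn Schur positive~\cite{Sagan,Stembridge89,Worley}. Hawkes, Paramonov and Schilling~\cite{HPS}
explained this positivity by a type $A$ crystal on primed tableaux. Their main result~\cite[Theorem~4.3]{HPS} says that
the crystal operator $f_i$ on words, transported by Haiman's mixed insertion~\cite{Haiman}, is given by an explicit rule
changing at most two entries of the tableau. The later work of Hiroshima~\cite{Hiroshima} and Marberg~\cite{Marberg}
on queer crystals builds on it.

The proof in~\cite[Appendix~A]{HPS} consists of two inductions with sixteen terminal cases each. Assaf and
O\u{g}uz~\cite{AO} reached the same crystal by another route, verifying Stembridge's local axioms~\cite{Stembridge03}
for the operators, and Hawkes~\cite{Hawkes} treated an unshifted analogue by following the insertion step by step.
A description of $f_i$ through doubling and conversion~\cite{Haiman,SW} is outlined in~\cite[Remark~4.11]{HPS}, but the
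explicit rule is not derived from it there.

In this paper we prove the theorem directly from the definition of mixed insertion, using two devices. The first is
to read a tableau hook by hook. Every bumped letter, whether primed, unprimed or diagonal, then advances by exactly
one hook, and the first induction of~\cite{HPS} is replaced by two inequalities. The second is to record the entries
$(i+1)'$ and $i+1$ as a set of ribbons with signs. Insertion preserves these signs, and the four forms of $f_i$ become a
single operation: one cell joins the ribbons, with the sign of its right neighbor. It therefore suffices to follow that
one cell, which takes four cases. We use no result of~\cite{HPS}, and no Knuth relations, duality, jeu de taquin or
local axioms.

Section~\ref{section.background} fixes notation. Section~\ref{section.explicit} states the theorem
(Theorem~\ref{theorem.main}) and deduces the invariance of the recording tableau and the Schur expansion.
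The proof occupies Appendix~\ref{section.proof}.

\subsection*{Acknowledgments}
The operators, the conjugation of tableaux, and the plan of following the bold letter while $\bb$ and $f_i(\bb)$ are
inserted side by side are taken from~\cite{HPS}. The hook reading word is due to Assaf and O\u{g}uz~\cite{AO}. That a
ribbon has just two fillings is classical~\cite{Sagan,Stembridge89,Worley}, and Liu~\cite{Liu} uses a column count along
ribbons similar to the one in Case~4 of our proof.

\section{Background}
\label{section.background}

\subsection{Type $A$ crystal of words}

Let $\mathcal{B}^h$ be the set of words of length $h$ in the positive integers. Fix $i\geqslant 1$; throughout the paper,
$j=i+1$. In the subword of $\bb\in\mathcal{B}^h$ formed by the letters $i$ and $j$, repeatedly bracket and discard adjacent
pairs $ji$. What remains has the form $i^{\varphi}j^{\varepsilon}$, and we write $\varphi_i(\bb)=\varphi$ and
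$\varepsilon_i(\bb)=\varepsilon$. The difference $\varphi_i(\bb)-\varepsilon_i(\bb)$ depends only on the weight of $\bb$.
If $\varphi_i(\bb)=0$, then $f_i(\bb)=\mathbf{0}$. Otherwise $f_i$ changes the rightmost unbracketed $i$ into $j$.
The raising operator $e_i$ is the partial inverse of $f_i$.

The \defn{height} of a word is its number of letters $i$ minus its number of letters $j$. Then $\varphi_i(\bb)$ is the
largest height of a prefix of $\bb$, and the rightmost unbracketed $i$ ends the shortest prefix of that height.
Every factor that ends with an unbracketed $i$ has positive height.

A word is \defn{Yamanouchi} if $\varepsilon_i$ vanishes on it for all $i$.

\begin{theorem}[\cite{KN}]
\label{theorem.KN}
Each connected component of $\mathcal{B}^h$ contains exactly one Yamanouchi word. If this word has weight $\mu$,
then the character of the component is the Schur function $s_\mu$.
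\end{theorem}

\subsection{Mixed insertion}

We use matrix coordinates, and write $z_E,z_W,z_S,z_{SE}$ for the neighbors of a cell $z$ to the right, to the left,
below, and diagonally below on the right. The shifted diagram of a strict partition $\lambda$ consists of the cells
$(r,c)$ with $r\leqslant c<r+\lambda_r$. The cells $(r,r)$ form its \defn{diagonal}. A \defn{primed tableau} is a filling of
such a diagram by letters $1'<1<2'<2<\cdots$ in which rows and columns weakly increase, no primed letter repeats in a
row, no unprimed letter repeats in a column, and the diagonal entries are unprimed. Its weight counts $l'$ and $l$
together. The generating function of the set $\mathcal{PT}(\lambda)$ of primed tableaux of shape $\lambda$ is the
$P$-Schur function $P_\lambda$.

The \defn{mixed insertion} $\T\leftarrow a$ of an unprimed letter $a$ begins by sending $a$ to the first row of $\T$.
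A letter sent to a row (column) lands on the leftmost (topmost) cell with a strictly larger entry, and bumps that
entry. If there is no such cell, it lands at the end of the row (column) and the process stops. A bumped unprimed
entry off the diagonal is sent to the next row. A bumped primed entry is sent to the next column, and so is a bumped
diagonal entry, which first acquires a prime. The row and column conditions give two standard properties.
\begin{itemize}
\item[(M1)] A letter sent to the next row lands weakly left of its old cell, and a letter sent to the next column lands
weakly above its old cell. In particular, no primed letter lands on the diagonal.
\item[(M2)] The moving letters strictly increase, where a diagonal $l$ moves as $l'$. In particular, no letter moves twice.
\end{itemize}
Inserting the letters of $\bb$ from left to right into the empty tableau gives a primed tableau $\PHM(\bb)$. The standard
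shifted tableau $\QHM(\bb)$ records the order in which its cells appear.

\begin{theorem}[\cite{Haiman}, see also~\cite{Serrano}]
\label{theorem.haiman}
The map $\bb\mapsto(\PHM(\bb),\QHM(\bb))$ is a bijection from $\mathcal{B}^h$ to the set of pairs consisting of a primed
tableau and a standard shifted tableau of the same shape with $h$ cells.
\end{theorem}

\subsection{Type $C$ Stanley symmetric functions}

Call a word \defn{unimodal} if it strictly decreases and then strictly increases, where either part may be trivial.
For $w$ in the Coxeter group of type $C$, the function $F^C_w(\mathbf{x})$ is the sum of
$2^{\#\{r\,:\,A_r\neq\emptyset\}}\prod_r x_r^{|A_r|}$ over all factorizations $A_1A_2\cdots$ of reduced words of $w$ into
unimodal, possibly empty, factors. Let $\mathcal{UT}_w(\lambda)$ be the set of fillings of the shifted diagram of $\lambda$
whose rows $A_1,\ldots,A_\ell$ are unimodal, such that $A_r$ is a longest unimodal subword of $A_{r+1}A_r$ and
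$A_\ell\cdots A_1$ is a reduced word of $w$. By~\cite{Lam},
\begin{equation}
\label{equation.lam}
F^C_w=\sum_\lambda 2^{\ell(\lambda)}\,|\mathcal{UT}_w(\lambda)|\,P_\lambda .
\end{equation}
Formula~\eqref{equation.lam} and Theorem~\ref{theorem.KN} are needed only for Corollary~\ref{corollary.schur}.

\section{Explicit crystal operators on primed tableaux}
\label{section.explicit}

We recall the definitions of~\cite[Section~4]{HPS}. The \defn{conjugate} $\T^*$ of a primed tableau $\T$ is its reflection
in the diagonal, with each $l'$ replaced by $l$ and each $l$ by $(l+1)'$. It obeys the same row and column conditions as
$\T$, but its diagonal entries are primed. Seen in $\T^*$, bumping follows the same rules as in $\T$, except that a
bumped diagonal entry $(l+1)'$ is sent to the next row as $l$.

The \defn{reading word} $\rw(\T)$ lists the unprimed entries of $\T^*$ and then those of $\T$, in both cases by rows from
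bottom to top, and from left to right in each row. Thus it begins with the primed entries of $\T$, stripped of their
primes. The rightmost unbracketed $i$ of $\rw(\T)$ is the \defn{bold letter}. If there is none, set
$f_i(\T)=\mathbf{0}$. Otherwise let $\U=\T$ or $\U=\T^*$ according as the bold letter is unprimed or primed in $\T$, and
let $x$ be its cell in $\U$. So $x$ holds the last $i$ in its row of $\U$.

For $\V=\T$ or $\T^*$, let $K(\V)$ be the set of cells holding $j'$ or $j$. Its connected components are called
\defn{ribbons}. Each ribbon is a path with steps up and to the right, running from its \defn{head} to its \defn{tail}.
The tableau $f_i(\T)$ is obtained by changing $\U$ as follows, and conjugating back if $\U=\T^*$.
\begin{itemize}
\item[(1)] If $x_E$ holds $j'$, put $j'$ in $x$ and $j$ in $x_E$.
\item[(2)] Suppose that $x_E$ does not hold $j'$.
\begin{itemize}
\item[(a)] If $x_S\notin K(\U)$, put $j$ in $x$.
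\item[(b)] If the ribbon through $x_S$ has its head on the diagonal, put $j'$ in $x$.
\item[(c)] If the ribbon through $x_S$ has its head off the diagonal, put $j'$ in $x$ and change the head from $j'$ to $j$.
\end{itemize}
\end{itemize}

\begin{example}
\label{example.f}
Rule (2c) gives
\[
f_2\Big(\,\ytableaushort{112{\mathbf{2}},\none 2{3'}3}\,\Big)=\ytableaushort{112{3'},\none 233}
\qquad\text{and}\qquad
f_2\Big(\,\ytableaushort{1{\mathbf{2'}}2,\none 3}\,\Big)=\ytableaushort{12{3'},\none 3}\,.
\]
The reading words of the two arguments are $3231122$ and $2312$. In the second case the rule is applied to the
conjugate.
\end{example}

\begin{theorem}[{\cite[Theorem~4.3]{HPS}}]
\label{theorem.main}
Let $\bb\in\mathcal{B}^h$ and $\T=\PHM(\bb)$. Then $\varphi_i(\rw(\T))=\varphi_i(\bb)$, so that $f_i(\bb)=\mathbf{0}$ if and
only if $f_i(\T)=\mathbf{0}$. If $f_i(\bb)\neq\mathbf{0}$, then
\[
\PHM(f_i(\bb))=f_i(\T).
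\]
\end{theorem}

The proof is given in Appendix~\ref{section.proof}. It also shows that the rules above make sense: the head in (2c) does
hold $j'$, and the result is a primed tableau. We first record the consequences.

\begin{corollary}
\label{corollary.Q}
The tableau $\QHM(\bb)$ depends only on the connected component of $\bb$.
\end{corollary}

\begin{proof}
Each prefix of $f_i(\bb)$ is either the corresponding prefix of $\bb$ or its image under $f_i$. By
Theorem~\ref{theorem.main}, the two prefixes have insertion tableaux of the same shape.
\end{proof}

Let $h_{\lambda\mu}$ be the number of $\T\in\mathcal{PT}(\lambda)$ of weight $\mu$ for which $\rw(\T)$ is Yamanouchi.

\begin{corollary}[{\cite[Corollary~4.9]{HPS}}]
\label{corollary.schur}
We have $P_\lambda=\sum_\mu h_{\lambda\mu}s_\mu$, and hence
\[
F^C_w=\sum_\mu\Big(\sum_\lambda 2^{\ell(\lambda)}\,|\mathcal{UT}_w(\lambda)|\,h_{\lambda\mu}\Big)s_\mu .
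\]
\end{corollary}

\begin{proof}
The words with a fixed recording tableau of shape $\lambda$ form a union of connected components, and $\PHM$ maps them
bijectively onto $\mathcal{PT}(\lambda)$. The words $\bb$ and $\rw(\PHM(\bb))$ have the same weight and the same
$\varphi_i$, hence the same $\varepsilon_i$, for all $i$. So one is Yamanouchi if and only if the other is. Now apply
Theorem~\ref{theorem.KN} and~\eqref{equation.lam}.
\end{proof}

\section{Outlook}

By Theorem~\ref{theorem.main}, the raising operators on primed tableaux are the partial inverses of the $f_i$. Their
cell-by-cell description in~\cite[Theorem~4.5]{HPS} is a separate statement, which does not involve insertion and which
we neither use nor reprove. It would be interesting to know whether signed ribbons also shorten the arguments for
tableaux with primed diagonal entries in~\cite{MT}.

\appendix
\section{Proof of Theorem~\ref{theorem.main}}
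\label{section.proof}

Call a letter \defn{small} if it is less than $i'$. We study the insertion of a small letter; the general case is reduced
to this one at the very end. The row and column conditions imply that, in a primed tableau,
\begin{equation}
\label{equation.SE}
\text{if $z$ holds at least $l'$, then $z_{SE}$ is empty or holds at least $(l+1)'$.}
\end{equation}
The same is true in a conjugate tableau, for $z$ off the diagonal.

\subsection{Preliminaries}

We first locate the bold letter. Let $H_l$ be the word formed by the entries $i',j'$ in column $l$ of $\T$, from top to
bottom, followed by the entries $i,j$ in row $l$, from left to right, with primes removed. Entries weakly increase along
this hook, so $H_l=i^{m_l}j^{n_l}$ for some $m_l,n_l\geqslant 0$.

\begin{lemma}
\label{lemma.hook}
The same letters $i$ and $j$ are unbracketed in $\cdots H_3H_2H_1$ as in $\rw(\T)$.
\end{lemma}

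\begin{proof}
The two reading orders differ only if some column $l$ contains $i'$ or $j'$ and some row below row $l$ contains $i$ or $j$.
This forces $(l,l)$ to hold $i$ and $(l+1,l+1)$ to hold $j$. Column $l$ then has $s\geqslant 1$ letters $i'$ directly
above the diagonal, and by~\eqref{equation.SE} their south-east neighbors hold $j'$. One of these is $(l,l+1)$, so row
$l+1$ contains only one $j$. Hence one word arises from the other by replacing a factor $j^si^sji$ by $j^sji^si$.
Both factors are completely bracketed.
\end{proof}

Let $\eta_l=m_l+\sum_{r>l}(m_r-n_r)$ be the height of the prefix $\cdots H_{l+1}i^{m_l}$, and let $M=\max_l\eta_l$.
Then $M=\varphi_i(\rw(\T))$. If $M>0$, the bold letter is the last $i$ of $H_k$, where $k$ is the largest index with
$\eta_k=M$. Its cell $x$ lies in row $k$ of $\U$. If the bold letter is primed, then $(k,k)$ cannot hold $i$, so
\begin{equation}
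\label{equation.diag}
\text{if $\U=\T^*$, every diagonal cell of $\T$ holding at most $i$ lies above row $k$.}
\end{equation}

\begin{lemma}
\label{lemma.bold}
Inserting a small letter into $\T$ does not change $M$. If $M>0$, the following also hold.
\begin{itemize}
\item[\rm(a)] Suppose that $x$ is not bumped. Then the new bold letter is the last $i$ in row $k$ of $\U$. If an $i$
enters this row, then the row contained a $j$ off the diagonal.
\item[\rm(b)] Suppose that $x$ is bumped. Then the bumped letter remains bold. Either $m_k=1$ and $n_{k+1}=0$, or else
$\U=\T$, the cell $x_S$ is on the diagonal, and $H_{k+1}$ had no $j$ outside $x_S$.
\end{itemize}
\end{lemma}

\begin{proof}
A letter that leaves $H_l$ enters $H_{l+1}$. If $\alpha_l$ letters $i$ enter $H_l$ and $\beta_l$ letters $j$ leave it, then
the new heights are $\eta'_l=\eta_l+\alpha_l-\beta_l$. By (M2), $\alpha_l,\beta_l\leqslant 2$. We claim that
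\begin{align}
\beta_l&\geqslant\min(\alpha_l,n_l), \label{equation.A}\\
\beta_l&\leqslant\alpha_l\quad\text{if some $i$ stays in $H_l$.} \label{equation.B}
\end{align}
Both are trivial if $n_l=0$. Otherwise let $t$ be the cell of the first $j$ of $H_l$.

\case{Case 1.} Suppose that $t$ is off the diagonal. Then it holds the leftmost $j$ in row $l$ of $\V$, where $\V=\T$ or
$\T^*$. Only this row contributes to $\alpha_l$ and $\beta_l$. Indeed, if $\V=\T$, then $(l,l)$ holds at most $i$, so
column $l$ has no $j'$ and all earlier columns are small. If $\V=\T^*$, then $(l-1,l)$ is empty or holds at least $j'$ in
$\T$, so no letter $\leqslant i$ lands on $(l,l)$. Thus $\alpha_l,\beta_l\leqslant 1$.

An $i$ entering the row either bumps $t$, or bumps a $j'$ from $t_W$, which then bumps $t$. This gives~\eqref{equation.A}.
Conversely, let $t$ be bumped while some $i$ stays, so that $t_W$ ends up holding at least $i$. The letter landing on $t$
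is either $i$, or a $j'$ coming from a cell weakly below $t_W$ that now holds at most $i$. That cell can only be $t_W$,
and it has received an $i$. This gives~\eqref{equation.B}.

\case{Case 2.} Suppose that $t=(l,l)$. If $t$ is bumped, its entry moves as $j'$ and bumps $t_E$ if that holds $j$; so
$\beta_l=\min(2,n_l)$. If not, $\beta_l=0$. An $i$ entering row $l$ bumps $t$. If an $i'$ enters column $l$, then
$(l-1,l-1)$, and hence $(l-1,l)$, held $i$, and the $i'$ bumps the latter into row $l$. So $t$ is bumped whenever
$\alpha_l>0$, which gives~\eqref{equation.A}. Conversely, let $t$ be bumped while an $i'$ stays in column $l$. Then $t$ ends
up holding $i$ and $(l-1,l)$ ends up holding $i'$. The $i$ came from a cell of row $l-1$, weakly right of $(l-1,l)$, that
now holds at most $i'$. This cell can only be $(l-1,l)$, and it has received an $i'$. So $\alpha_l=2$, which
gives~\eqref{equation.B}.

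\smallskip
We now compare heights. We have $\alpha_1=0$, so $\eta'_1\leqslant\eta_1$. For $l>1$ we have
$\alpha_l\leqslant m_{l-1}$, and~\eqref{equation.A} gives
\[
\eta'_l\leqslant\max(\eta_l,\;\eta_l-n_l+\alpha_l)=\max(\eta_l,\;\eta_{l-1}-m_{l-1}+\alpha_l).
\]
So no new height exceeds $M$, which settles the case $M=0$. If $M>0$, it also follows that $\eta'_l<M$ for $l>k+1$.
Note that $n_{k+1}<m_k$, since $\eta_{k+1}<\eta_k$.

(a) Here $\alpha_{k+1}<m_k$, so $\eta'_{k+1}<M$, while $\eta'_k\geqslant M$ by~\eqref{equation.B}. Hence the maximum is still
$M$, the new bold letter is the last $i$ of $H_k$, and $\alpha_k=\beta_k$. In particular, $H_k$ contained a $j$ if an $i$
enters it. This proves (a) when $\U=\T$. When $\U=\T^*$, it remains to exclude that an $i$ lands on $(k,k)$. If one did,
we would be in Case~2 with $\alpha_k=\beta_k=2$, so $(k-1,k)$ held $i$ and $(k,k+1)$ held $j$. By~\eqref{equation.SE}, the
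south-east neighbor of each $i'$ in column $k$ would hold $j'$, contradicting $n_{k+1}<m_k$.

(b) The cell $x$ receives a smaller letter, so every $i$ leaves $H_k$ and $\alpha_{k+1}=m_k$. Hence
$\eta'_{k+1}\geqslant\eta_{k+1}+m_k-n_{k+1}=M$. So the maximum is still $M$, and the new bold letter is the last $i$ of
$H_{k+1}$. By (M2), either $m_k=1$, or $m_k=2$ and the two letters are at $(k,k)$ and $x=(k,k+1)$. Together with
$n_{k+1}<m_k$, this gives the stated alternative. If the bumped letter enters a row of $\T$, it is the last $i$ of
$H_{k+1}$. This is also true if it enters a column, since then $m_k=1$ and row $k+1$ contains no $i$
by~\eqref{equation.SE}.
\end{proof}

Next we describe how the letters $j'$ and $j$ move. Let $\V=\T$ or $\T^*$. A cell of $K(\V)$ holds $j$ if its left neighbor
is in $K(\V)$, and holds $j'$ if its lower neighbor is. So only the entry of the head of a ribbon is free. Call a ribbon,
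and each of its cells, \defn{positive} if the head holds $j$ and \defn{negative} if it holds $j'$. The set $K(\V)$ and the
signs determine the entries. Below, the end of a row or column means its first cell that does not hold a letter
$\leqslant j$.

\begin{lemma}
\label{lemma.ribbon}
Suppose that a letter $\leqslant i$ lands on $z\in K(\V)$, where $z$ is off the diagonal if $\V=\T^*$. The resulting moves of
$j'$ and $j$ replace $z$ by one new cell $z'$ of $K(\V)$.
\begin{itemize}
\item If the row of $z$ contains a $j$ off the diagonal, then $z'$ is the end of the next row and receives $j$
(a \defn{row move}).
\item Otherwise $z'$ is the end of the next column (a \defn{column move}).
\end{itemize}
Ribbons neither split nor merge. A surviving ribbon keeps its sign, and if it meets the diagonal of $\T$ it continues to
do so. If $z'$ forms a new ribbon, this ribbon is positive after a row move and negative after a column move.
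\end{lemma}

\begin{proof}
The cell $z$ has no left or upper neighbor in $K(\V)$. In a row move, either $z$ holds a $j$ off the diagonal, or its
entry moves to $z_E$ as $j'$ and bumps a $j$. Either way, a $j$ goes to the end of the next row. If $z_S\in K(\V)$ or $z$ is
on the diagonal, then $z'=z_{SE}$ takes the place of $z$ in its ribbon. Otherwise $z$ was a head, and $z_E$, if it is in
$K(\V)$, becomes a head with the same entry. The cell $z'$ is then weakly left of $z$, and it either extends a ribbon at
the tail or stands alone.

In a column move $z$ is a tail, and a $j'$ is sent to the next column. If that column misses $K(\V)$, then $z'$ stands alone
and holds $j'$. Otherwise the lowest cell of $K(\V)$ in that column is a head, because its left neighbor lies above $z$.
If this head holds $j'$, the new $j'$ lands just below it. If it holds $j$, that $j$ is bumped into the cell just below it.
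So $z'$ becomes the head, with the same entry as the old one.
\end{proof}

Finally, we express $f_i$ in terms of signs. Let $\T$ have a bold letter, and let $\T'$ be a primed tableau of the same
shape. Put $\U'=\T'$ if $\U=\T$, and $\U'=(\T')^*$ if $\U=\T^*$. Write $K=K(\U)$, and let $R$ be the ribbon of $\U$ through
$x_S$, with $R=\emptyset$ if $x_S\notin K$. We say that $\T'$ is \defn{linked} to $\T$ if $K(\U')=K\cup\{x\}$, the fillings
$\U$ and $\U'$ agree outside this set, and
\begin{itemize}
\item[(L1)] each cell of $K\setminus R$ has the same sign in $\U$ and in $\U'$;
\item[(L2)] if $x_E\notin K$, then $x$ is positive in $\U'$;
\item[(L3)] $R$ is empty, is negative, or meets the diagonal.
\end{itemize}

\begin{lemma}
\label{lemma.link}
If $\T'$ is linked to $\T$, then $x_{SE}\notin K$ and $\T'=f_i(\T)$.
\end{lemma}

\begin{proof}
Applying~\eqref{equation.SE} to $\U'$ gives $x_{SE}\notin K$. So $x_E$, if it is in $K$, is a head in $\U$. The ribbon of $x$
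in $\U'$ consists of $R$, the cell $x$, and the ribbon of $x_E$. By (L1), only $x$, $x_E$ and the head of $R$ can change
their entries. By (L1) and (L2), the ribbon of $x$ is negative exactly when $x_E$ holds $j'$ in $\U$. In that case it does
not meet the diagonal of $\T'$, so $R$ is empty or negative by (L3), and we obtain rule (1). Otherwise its head holds $j$,
and the three possibilities in (L3) give rules (2a), (2c) and (2b).
\end{proof}

\subsection{Proof of Theorem~\ref{theorem.main}}

\begin{proposition}
\label{proposition.step}
If $\T'$ is linked to $\T$ and $a$ is small, then $\T'\leftarrow a$ is linked to $\T\leftarrow a$.
\end{proposition}

\begin{proof}
Let $x=(k,c)$, and follow the two insertions in $\U$ and $\U'$. Each has three stages. First, letters $\leqslant i$ move until
one of them lands on a cell $z$ that did not hold such a letter. These moves are the same in $\U$ and $\U'$ until a letter
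lands on $x$ in $\U'$. Second, if $z$ holds $j'$ or $j$, Lemma~\ref{lemma.ribbon} produces a cell $z'$; if not, put $z'=z$.
Third, starting from $z'$, the letters $>j$ move, and these occupy the same cells in $\U$ and $\U'$. So it suffices to show
that $z'$ is the same in both insertions, and that (L1)--(L3) hold at the new bold cell, which is located by
Lemma~\ref{lemma.bold}. The diagonal of $\T^*$ can interrupt this order of stages in two ways, which we treat at the end.

Since old cells keep their signs, only $z'$ and the neighbors of the bold cell need attention. If $z'$ arises from the
same type of move and has the same neighbors in $K(\U)$ and $K(\U')$, then it lies in $R$ or gets the same sign in both.

\case{Case 1.} Suppose that no letter $\leqslant i$ lands on $x$ in $\U'$. Then $x$ remains the bold cell, and $z$ is the same
in both insertions. It is neither $x_E$ nor $x_S$, because $x$ holds at least $j'$ in $\U'$. So $z$ is not in row $k$ or
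column $c$. If $z\notin K$, there is nothing to check. If $z\in K$, the entries in its row agree in $\U$ and $\U'$ unless
$z$ is the head of $R$, and then $z_E$ holds $j$ in both, as $z\neq x_S$. So the two moves have the same type and the same
$z'$. If $z'=x_E$, they are row moves; then $z'$ is a positive head in $\U$, and is positive in $\U'$ by (L2). If $z'=x_S$,
they are column moves; then $z'$ is a new negative ribbon in $\U$, as (L3) requires. Any other $z'$ has the same neighbors
in both.

\case{Case 2.} Suppose that an $i$ lands on $x$ in $\U'$. In $\U$ it lands on $x_E$, the new bold cell. By
Lemma~\ref{lemma.bold}(a), row $k$ contains a $j$ off the diagonal, so both insertions make row moves and $z'$ is the end of
row $k+1$. If the right neighbor of $x_E$ is not in $K$, then $x_E$ held $j$ and was positive, which gives (L2). If
$x_S\in K$ or $x$ is on the diagonal, then $z'=x_{SE}$ and the new $R$ is $R\cup\{z'\}$, so (L3) holds. Otherwise the new $R$
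is empty, and $z'$ has the same neighbors in both.

\smallskip
In the remaining cases a letter $<i$ lands on $x$ in both $\U$ and $\U'$, and the bold letter is bumped.

\case{Case 3.} Suppose that $x_S\in K$. By Lemma~\ref{lemma.bold}(b), row $k+1$ of $\U$ has no $j$ off the diagonal. So the
bold letter lands on $x_S$ and causes a column move, and $z'$ is the end of column $c+1$. The new $R$ is
$R\setminus\{x_S\}$, so (L3) holds. If $x_E\in K$, then $\U'$ makes a row move ending at $x_{SE}$. This is the same cell
$z'$, and in both fillings it lies in the ribbon of $x_E$. If $x_E\notin K$, then $x$ holds $j'$ in $\U'$, and $\U'$ makes a
column move too. Here $z'$ has the same neighbors in both, and the new bold cell $x_S$ is positive in $\U'$ because $x$ was.

\case{Case 4.} Suppose that $x_S\notin K$, so that all cells of $K$ have the same sign in $\U$ and $\U'$. If $x$ is off the
diagonal, then $\U'$ makes a row move, by (L2) if $x_E\notin K$. This move leaves the cells of $K$ filled as in $\U$, and
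sends a $j$ to row $k+1$. If $x$ is on the diagonal, then $\U=\T$ and the ribbon of $x$ in $\T'$ is positive, so $\T$ and
$\T'$ differ only at $x$. They send $i'$ and $j'$ to column $k+1$, and from here on we let $\U,\U'$ denote their conjugates.

In either situation, two identical fillings receive $i$ and $j$, respectively, in row $k+1$. This row contains no $j$, by
Lemma~\ref{lemma.bold}(b). Let $z=(k+1,d)$ be the cell where the $i$ lands, which is the new bold cell. If $z$ does not hold
$j'$, then the $j$ lands on $z$ too and forms a positive ribbon, and we are done.

Otherwise $z$ is the tail of a ribbon $\Gamma$. The cell $(k,d+1)$ now holds less than $i$. Indeed, $d<c$ if $x$ is off the
diagonal, since $x_S\notin K$, and $d<k$ if $x$ is on the diagonal, since $x_E$ does not hold $i$ in $\T$. So in $\U$ the
$j'$ moves to $z_E$ and forms a negative ribbon, while in $\U'$ the $j$ lands on $z_E$ and extends $\Gamma$. Thus $z'=z_E$ in
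both, and (L1)--(L3) hold provided that $\Gamma$ is negative.

Suppose that $\Gamma$ is positive. By Lemma~\ref{lemma.bold}(b), $m_k=1$ and $n_{k+1}=0$, so among the letters $i$ and $j$ of
$\rw(\T)$ the bold letter comes right after row $k+1$ of $\U$. We exhibit a factor ending with the bold letter that has
height at most $0$, which is a contradiction.
\begin{itemize}
\item If the head of $\Gamma$ is off the diagonal, in column $d_0$, start the factor at the head. It contains a $j$ from each
of the columns $d_0,\ldots,d$, namely the lowest cell of $\Gamma$ there. Its letters $i$ other than the bold one lie in the
columns $d_0,\ldots,d-1$, since one further left would put the left neighbor of the head in $\Gamma$. There is at most one
in each column.
\item If the head is on the diagonal, then $\U=\T$; start the factor at the primed letter in $z$. It contains all $d-k$
letters of $\Gamma$. As $(k,d-1)$ is small, its letters $i$ other than the bold one lie below row $k$ and left of column
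$d$. This region meets $d-k-1$ lines parallel to the diagonal, and each contains at most one such letter
by~\eqref{equation.SE}.
\end{itemize}

\case{The diagonal of $\T^*$.} Two more events can occur when we work with conjugates. First, a diagonal $j'$ may be bumped
during the first stage and enter the next row as $i$. By~\eqref{equation.diag} this happens above row $k$, in $\U$ and $\U'$
alike. It removes the tail of a ribbon, which changes no sign, and Cases 1--4 then apply as written.

Second, $z'$ may be a diagonal cell holding $(j+1)'$, which then enters the next row as $j$. By~\eqref{equation.diag} for
$\T\leftarrow a$, this row is weakly above the new bold cell. Both fillings gain a $j$ in the same cell $y$. If $y$ is the
right neighbor of the new bold cell, then it is a positive head in $\U$, and is positive in $\U'$ by (L2). Otherwise $y$ has
the same neighbors in both, none of them in $R$. So (L1)--(L3) persist, and the third stage starts from $y$.
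\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
By Lemma~\ref{lemma.link}, it suffices to prove that $\varphi_i(\rw(\PHM(\bb)))=\varphi_i(\bb)$, and that $\PHM(f_i(\bb))$ is
linked to $\PHM(\bb)$ when $f_i(\bb)\neq\mathbf{0}$. We use induction on the length of $\bb$, the empty word being trivial.

Write $\bb=\uu a$, where $a$ is a letter. Adjoin a small letter $0$ to the alphabet, and let $\widehat{\T}$ be the primed
tableau obtained by placing a very long row $0\cdots0\,a$ on top of $\PHM(\uu)$. Then $\widehat{\T}\leftarrow0$ consists of a
row of zeros on top of $\PHM(\bb)$. Apart from zeros, $\rw(\widehat{\T})$ is $\rw(\PHM(\uu))\,a$. By induction, the words
$\rw(\PHM(\uu))$ and $\uu$ have the same $\varphi_i$, and hence the same $\varepsilon_i$. So
$\varphi_i(\rw(\widehat{\T}))=\varphi_i(\bb)$, and the entry $a$ is bold in $\widehat{\T}$ exactly when $f_i$ changes the last
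letter of $\bb$. The first assertion now follows from Lemma~\ref{lemma.bold}.

If $f_i(\bb)\neq\mathbf{0}$, construct $\widehat{\T}'$ from $f_i(\bb)$ in the same way. Then $\widehat{\T}'$ is linked to
$\widehat{\T}$. This holds by induction if $f_i(\bb)=f_i(\uu)\,a$. If instead $f_i$ changes the last letter, the two tableaux
differ only in the bold cell, which forms a positive ribbon by itself in $\widehat{\T}'$. Apply
Proposition~\ref{proposition.step} to the letter $0$, and delete the row of zeros.
\end{proof}

\end{document}
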